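# A short proof that Fenchel–Nielsen coordinates are locally bi-Lipschitz for the length spectrum metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šarić proved that, for a hyperbolic surface with an upper bounded pants decomposition, normalized Fenchel–Nielsen coordinates give a locally bi-Lipschitz homeomorphism from the length spectrum Teichmüller space onto $\ell^\infty$. We give a short elementary proof. The trace of a simple closed curve is an explicit sum of positive terms, and both Lipschitz bounds can be read off from this sum. No quasiconformal maps are used.

## 1. Introduction

Let $X_0$ be a complete oriented hyperbolic surface of infinite type, possibly with cusps and closed geodesic boundary components. Suppose it has a geodesic pants decomposition whose curves $\alpha_n$, the *cuffs*, have length at most $M$. Boundary geodesics count as cuffs.

For marked hyperbolic structures $X,Y$, taken up to homotopy, put
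$$d_{ls}(X,Y)=\frac12\sup_\gamma\left|\log\frac{\ell_\gamma(X)}{\ell_\gamma(Y)}\right|,$$
where $\gamma$ ranges over the simple closed curves not homotopic to a point or a cusp. The *length spectrum Teichmüller space* is $T_{ls}(X_0)=\{X: d_{ls}(X_0,X)<\infty\}$.

Let $\ell_n(X)$ and $t_n(X)$ be the length and twist at $\alpha_n$, with twists measured in units of length. As in [9], the origins of the twists are chosen so that $|t_n(X_0)|\le \ell_n(X_0)$. Define
$$w_n=\max\{1,|\log\ell_n(X_0)|\},\qquad F(X)=\left(\log\frac{\ell_n(X)}{\ell_n(X_0)},\ \frac{t_n(X)-t_n(X_0)}{w_n}\right)_n .$$
The twist entry is omitted for boundary cuffs.

**Theorem (Šarić [9]).** *The map $F$ is a bijection from $T_{ls}(X_0)$ onto $\ell^\infty$. For every $r>0$ there is $C=C(M,r)$ such that*
$$C^{-1}d_{ls}(X,Y)\le\|F(X)-F(Y)\|_\infty\le C\,d_{ls}(X,Y)$$
*whenever $X$ and $Y$ lie within distance $r$ of $X_0$. In particular, $F$ is a locally bi-Lipschitz homeomorphism and $T_{ls}(X_0)$ is contractible.*

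**Previous work.** Alessandrini, Liu, Papadopoulos, Su and Sun [1] proved the analogous theorem for the quasiconformal Teichmüller space. Alessandrini, Liu, Papadopoulos and Su treated $T_{ls}(X_0)$ when the interior cuff lengths are also bounded below [2]. Without that assumption, they proved that $F$ is a bijection and that $T_{ls}(X_0)$ is path connected [3].

Šarić's is the only proof of the full theorem that I know. It has four steps: boundedness of $F(X)$, surjectivity, and the two Lipschitz estimates. Each step uses Bishop's theorem on quasiconformal maps between pairs of pants [5]. The proof also uses Wolpert's length inequality, the collar lemma, Kerckhoff's derivative formula, convexity of length along earthquakes, and estimates of intersection angles.

**What is new.** The contribution is the proof, which uses none of these tools and none of the estimates in [1, 2, 3, 9]. It needs only the hexagon and pentagon formulas and a product of $2\times2$ matrices. The main observation is that all terms of the trace formula (5) are positive. Two surfaces can therefore be compared term by term, uniformly over all simple closed curves, and this replaces the quasiconformal theory. The same formula, for a curve with one or two crossings, gives the reverse estimate. Boundedness and surjectivity need no separate arguments.

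Some ingredients are borrowed. The staircases of §3 are the broken arcs used by Series and by Díaz and Series [7]. Expanding a trace along such a path is a known computation; see, for example, Anantharaman and Monk [4, §4]. The use of an intermediate surface and a sufficiently twisted dual curve in Proposition 4 follows [9]. Everything we need about these constructions is proved below.

## 2. Pairs of pants

### Standard background

We use the following classical facts; see [6, Chapters 2–4 and 6] and [8], and [1] for the definition of the coordinates in infinite type.

*Pants.* A hyperbolic pair of pants is determined by its boundary lengths $2a,2b,2c\ge0$, where $0$ denotes a cusp. Its three *seams* cut it into two mirror-image right-angled hexagons and bisect each boundary geodesic.

An essential simple arc with ends on the boundary is homotopic, with sliding ends, to a unique geodesic arc orthogonal to the boundary. We call such a geodesic arc a *perpendicular*. It is either a seam or the *returning arc* from a boundary geodesic to itself. A returning arc is simple and is preserved by the mirror symmetry.

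*Trigonometry.* The seam between the boundaries of lengths $2a,2b>0$ has length $h$ given by
$$\cosh h=\frac{\cosh c+\cosh a\cosh b}{\sinh a\sinh b}.$$
In a right-angled pentagon, $\sinh x\sinh y=\cosh z$ if $x,y$ are adjacent sides and $z$ is the side touching neither. These formulas remain valid when $c=0$ or $z=0$, that is, when this side is an ideal vertex.

*Coordinates.* On each side of $\alpha_n$, use the arclength coordinate $x\in\mathbb R/\ell_n\mathbb Z$ that starts at the foot of a chosen seam and increases to the left as one leaves the pair of pants. The two sides are glued by $x\sim t_n-x$, and the marking is carried along continuously as the parameters vary. Marked surfaces glued from pants correspond bijectively to sequences $(\ell_n,t_n)$ with $\ell_n>0$ and $t_n\in\mathbb R$. Let $\mathcal T\supset T_{ls}(X_0)$ be the set of these surfaces. Then $F$ is a bijection from $\mathcal T$ onto the space of all real sequences.

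Every surface considered below has $\sup_n\ell_n<\infty$ and is therefore complete. Indeed, $\cosh h\ge\coth a\coth b$ keeps distinct cuffs a definite distance apart, so a path of finite length meets only finitely many pants.

### Notation

Let $B_R=\{X\in\mathcal T:\|F(X)\|_\infty\le R\}$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$ and $R$. On $B_R$ we have
$$\ell_n\le Me^R,\qquad \log(1/\ell_n)=w_n+O(1),\qquad |t_n|\lesssim w_n. \tag{1}$$
Given $X,Y\in B_R$, write $\delta=\|F(X)-F(Y)\|_\infty$ and $\Delta f=f(Y)-f(X)$. Since $\delta\le 2R$,
$$|\Delta\log\ell_n|\le\delta,\qquad |\Delta\ell_n|\lesssim\delta\,\ell_n(X)\lesssim\delta,\qquad|\Delta t_n|\le\delta w_n. \tag{2}$$

**Lemma 1.** *Consider a perpendicular of length $h$ from $\alpha_n$ to $\alpha_{n'}$. The coordinate of its foot on $\alpha_n$ can be written as $\theta\ell_n$, where $\theta$ is a smooth real function of the boundary lengths of its pair of pants. On $B_R$ we have $h\asymp w_n+w_{n'}$, and for $X,Y\in B_R$,*
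$$|\Delta\theta|+|\Delta\log\sinh(h/2)|+|\Delta\log\cosh(h/2)|\lesssim\delta .$$

*Proof.* Let the boundary lengths be $2a=\ell_n$, $2b$ and $2c$. We claim that $\theta$ and the function $g$ defined by
$$2\log\sinh(h/2)=\log(1/\ell_n)+\log(1/\ell_{n'})+g(a,b,c) \tag{3}$$
extend smoothly to the *closed* octant $[0,\infty)^3$.

For a seam, with $\ell_{n'}=2b$, we have $\theta\in\{0,\frac12\}$. The hexagon formula gives
$$ab\sinh^2\frac h2=\frac a{\sinh a}\cdot\frac b{\sinh b}\cdot\frac{\cosh c+\cosh(a-b)}2,$$
which is smooth and positive on the closed octant.

A returning arc cuts each hexagon into two right-angled pentagons. It divides the side of length $a$ into parts $u$ and $a-u$, where
$$\sinh u\,\sinh\frac h2=\cosh b,\qquad \sinh(a-u)\sinh\frac h2=\cosh c .$$
Dividing these equations gives
$$\tanh u=\frac{\sinh a\cosh b}{\cosh c+\cosh a\cosh b}.$$
Thus $u$ is smooth and vanishes exactly at $a=0$, to first order. So $u/a$ is smooth and positive on the closed octant, and hence so is $a\sinh(h/2)=a\cosh b/\sinh u$. Also $\theta=\pm\frac u{2a}$ or $\frac12\pm\frac u{2a}$. This proves the claim.

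The functions $g$ and $\theta$ are therefore bounded and Lipschitz on the compact cube $[0,Me^R]^3$. Now (2) and (3) give the bounds on $\Delta\theta$ and $\Delta\log\sinh(h/2)$. The third bound follows because $\log\cosh$ has smaller derivative than $\log\sinh$.

Finally, the right side of (3) is bounded below, so $h\gtrsim1$ and the left side equals $h+O(1)$. By (1), $h=w_n+w_{n'}+O(1)$. Together with $h\gtrsim1$ and $w_n\ge1$, this gives $h\asymp w_n+w_{n'}$. ∎

## 3. The length formula

Let $\gamma$ be a simple closed geodesic that is not a cuff. The cuffs cut it into $m\ge1$ essential simple arcs. Sliding each arc to its perpendicular homotopes $\gamma$ to a *staircase*. For $j=1,\dots,m$ in cyclic order, the staircase

- follows a perpendicular of length $h_j$ to an interior cuff $\alpha_{n_j}$,
- runs along this cuff for a signed distance $s_j$, counted positive to the left, and
- leaves the cuff on the opposite side, along the next perpendicular.

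Let the two feet on $\alpha_{n_j}$ have coordinates $\theta_j\ell_{n_j}$ and $\theta_j'\ell_{n_j}$, as in Lemma 1. The gluing rule gives
$$s_j=t_{n_j}+(k_j-\theta_j-\theta_j')\,\ell_{n_j},\qquad k_j\in\mathbb Z. \tag{4}$$
If the $k_j$ are kept fixed, the staircase varies continuously with the finitely many coordinates involved, so its homotopy class does not change. The same sequence of perpendiculars and the same integers $k_j$ therefore represent $\gamma$ on every surface in $\mathcal T$.

**Lemma 2.** *Every closed staircase is homotopic to a closed geodesic $\gamma$, and*
$$2\cosh\frac{\ell_\gamma}2=\sum_{\varepsilon\in\{\pm1\}^m}c_\varepsilon\,\exp\Big(\frac12\sum_j\varepsilon_js_j\Big),\qquad c_\varepsilon=\prod_{j=1}^m\begin{cases}\cosh(h_j/2)&\text{if }\varepsilon_{j-1}=\varepsilon_j,\\ \sinh(h_j/2)&\text{if }\varepsilon_{j-1}\ne\varepsilon_j,\end{cases} \tag{5}$$
*where $\varepsilon_0=\varepsilon_m$. On $B_R$,*
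$$\ell_\gamma\asymp\sum_{j=1}^m\big(w_{n_j}+|s_j|\big). \tag{6}$$

*Proof.* Identify $\mathrm{PSL}_2(\mathbb R)$ with the unit tangent bundle of the upper half-plane, using the rightward unit vector at $i$ as base point. Moving a vector forward by $h$, and parallel transporting it sideways to its left by $s$, are right multiplication by
$$A(h)=\begin{pmatrix}\cosh\frac h2&\sinh\frac h2\\ \sinh\frac h2&\cosh\frac h2\end{pmatrix}\qquad\text{and}\qquad D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}$$
respectively. The holonomy of the staircase is thus conjugate to $A(h_1)D(s_1)\cdots A(h_m)D(s_m)$. Expanding its trace, with rows and columns indexed by $\pm1$, gives the sum in (5).

Since $c_\varepsilon=c_{-\varepsilon}$ and $e^x+e^{-x}\ge2$, the trace is at least its value when all $s_j=0$. That value is $\operatorname{tr}A(\sum h_j)=2\cosh(\frac12\sum h_j)>2$. So the holonomy is hyperbolic, (5) holds, and
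$$\sum h_j\le\ell_\gamma\le\sum(h_j+|s_j|),$$
where the upper bound is the length of the staircase.

On $B_R$, Lemma 1 gives $\sum h_j\asymp\sum w_{n_j}\ge m$. It remains to show that $\sum|s_j|\lesssim\ell_\gamma$. Keep a single term of (5) with $\varepsilon_js_j=|s_j|$ for all $j$. Each factor of $c_\varepsilon$ is $\gtrsim1$, because $h_j\gtrsim 1$. Taking logarithms gives $\sum|s_j|\le\ell_\gamma+O(m)\lesssim\ell_\gamma$. ∎

## 4. The two estimates

**Proposition 3.** *If $X,Y\in B_R$, then $d_{ls}(X,Y)\lesssim\|F(X)-F(Y)\|_\infty$.*

*Proof.* The cuffs are covered by (2). Let $\gamma$ be any other simple closed geodesic. By (4), with $n=n_j$,
$$\Delta s_j=\Delta t_n+\big(s_j(X)-t_n(X)\big)\frac{\Delta\ell_n}{\ell_n(X)}-\ell_n(Y)\,\Delta(\theta_j+\theta_j').$$
Hence $|\Delta s_j|\lesssim\delta\,(w_{n_j}+|s_j(X)|)$ by (1), (2) and Lemma 1. Lemma 1 also gives $|\Delta\log c_\varepsilon|\lesssim\delta m$.

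By (6), the logarithm of each term of (5) therefore changes by $O(\delta\,\ell_\gamma(X))$. *Because the terms are positive, the same is true of their sum:*
$$|\Delta\log\cosh(\ell_\gamma/2)|\lesssim\delta\,\ell_\gamma(X).$$
Both $\ell_\gamma(X)$ and $\ell_\gamma(Y)$ are $\gtrsim1$ by (6), and in that range the derivative of $\log\cosh(\ell/2)$ is $\gtrsim1$. So
$$\log\frac{\ell_\gamma(Y)}{\ell_\gamma(X)}\le\frac{|\Delta\ell_\gamma|}{\ell_\gamma(X)}\lesssim\delta .$$
Exchanging $X$ and $Y$ completes the proof. ∎

The next proposition does not assume that $F(Y)$ is bounded.

**Proposition 4.** *If $X\in B_R$, $Y\in\mathcal T$ and $\rho=d_{ls}(X,Y)\le R$, then $\|F(X)-F(Y)\|_\infty\lesssim\rho$.*

*Proof.* The length entries of $F(X)$ and $F(Y)$ differ by at most $2\rho$. Let $Z$ have the cuff lengths of $Y$ and the twists of $X$. Then $Z\in B_{3R}$, and Proposition 3 gives $d_{ls}(X,Z)\lesssim\rho$. Hence $d_{ls}(Z,Y)\lesssim\rho$. Since $\rho\le R$, every simple closed geodesic $\gamma$ satisfies
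$$|\ell_\gamma(Y)-\ell_\gamma(Z)|\lesssim\rho\,\ell_\gamma(Z). \tag{7}$$

Fix an interior cuff $\alpha_n$ and put $\tau=t_n(Y)-t_n(X)$. We must show that $|\tau|\lesssim\rho w_n$. We may assume $\tau\ge0$; otherwise exchange left and right in what follows.

We build a test curve on $Z$. If the same pair of pants lies on both sides of $\alpha_n$, take the seam joining these two sides and put $m=1$. Otherwise take the returning arc on each side and put $m=2$. In both cases there are $m$ feet on each side of $\alpha_n$.

Use the arclength coordinate of one side to lift all these feet to $\mathbb R$. Represent the feet on that side by $p_1<\dots<p_m$ in $[0,\ell_n)$, and those on the other side by $q_1<\dots<q_m$ in $[\ell_n+1,2\ell_n+1)$. Join $p_j$ to $q_j$ along the cuff. The result is a closed staircase $\gamma$ that crosses only $\alpha_n$, with
$$s_j=q_j-p_j\in[1,2\ell_n+1].$$
The sign of $s_j$ does not depend on the direction of crossing, since reversing it reverses both the displacement and the meaning of "left".

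This staircase is homotopic to a simple curve. Indeed, thicken $\alpha_n$ to the annulus $(\mathbb R/\ell_n\mathbb Z)\times[0,1]$. The matching preserves order, so the straight segments from $(p_j,0)$ to $(q_j,1)$ project to disjoint simple arcs. By (6), $\ell_\gamma(Z)\lesssim w_n$.

Let $f(x)$ be the length of $\gamma$ after $x\ge0$ is added to $t_n(Z)$. This adds $x$ to each $s_j$ and fixes each $h_j$. No other twist affects $\gamma$, so $f(0)=\ell_\gamma(Z)$ and $f(\tau)=\ell_\gamma(Y)$. Formula (5) reads
$$\cosh\frac{f(x)}2=P\cosh y+Q,\qquad y=\frac12\sum_j(s_j+x)\ge\frac12,\qquad P=\prod_j\cosh\frac{h_j}2 .$$
Here $Q=0$ if $m=1$, and $Q=\sinh\frac{h_1}2\sinh\frac{h_2}2\cosh\frac{s_1-s_2}2$ if $m=2$. In both cases $Q$ is independent of $x$, and $Q\le P\cosh y$ because the $s_j$ are positive. Therefore
$$f'(x)=\frac{mP\sinh y}{\sinh(f(x)/2)}\ge\frac{P\sinh y}{2P\cosh y}\ge\frac12\tanh\frac12>\frac15 .$$
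Combining this with (7), we obtain
$$\frac\tau5\le\ell_\gamma(Y)-\ell_\gamma(Z)\lesssim\rho\,\ell_\gamma(Z)\lesssim\rho\,w_n. \qquad ∎$$

**Proof of the Theorem.** Recall that $F$ is a bijection from $\mathcal T$ onto the space of all real sequences, and that $F(X_0)=0$.

Proposition 3 with $X=X_0$ shows that $F^{-1}(\ell^\infty)\subset T_{ls}(X_0)$. Proposition 4 with $X=X_0$ shows that the closed $d_{ls}$-ball of radius $r$ about $X_0$ lies in $B_R$ for some $R=R(M,r)$. Hence $F$ maps $T_{ls}(X_0)$ bijectively onto $\ell^\infty$.

Enlarge $R$ so that $R\ge2r$. Both propositions then apply to any two points of that ball, which gives the two inequalities. So $F$ is a locally bi-Lipschitz homeomorphism, and $T_{ls}(X_0)$ is contractible because $\ell^\infty$ is. ∎
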